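# Limits of Transmitter Cooperation with Local Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** In cell-free and other distributed downlinks, all transmitters may hold all the messages while each knows only the channels leaving its own antennas. This paper shows that such cooperation cannot produce a multiplexing gain proportional to the network size. The setting has $K$ users, any number of $N$-antenna transmitters, and fading that is independent over time. The converses cover all codes, linear or not. If the users have no channel knowledge, the number of degrees of freedom is exactly $\min(N,K)$. If each user knows its own channel, the number lies between $\min(N,K)$ and $2N+2$, which determines it up to a universal factor. If every user knows every channel, $K$ degrees of freedom are attainable with two or more transmitters if and only if $K\le N+1$, and a fixed fraction of $K$ is attainable only if $N$ grows linearly with $K$.

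## I. Introduction

Joint transmission needs two things to be distributed across a network: the messages and the channel-state information (CSI). With both, $M$ transmitters of $N$ antennas act as one array and deliver $\min(MN,K)$ degrees of freedom (DoF) to $K$ users [1].

The two are not equally easy to distribute. Messages can be delivered ahead of time, whereas CSI expires with the fading. Through reciprocity, however, a transmitter can measure its own outgoing channels without any exchange. This has led to designs with full message sharing and only *local* CSI at the transmitters [2], including cell-free massive MIMO [3], [4].

With local CSI, each transmitter can zero-force on its own and thereby serve $N$ users. Can a better code make the number of DoF grow as transmitters are added? Or is it essentially fixed by the number of antennas at one site?

### A. Background and Existing Bounds

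How much CSI cooperating transmitters must share has been studied for over a decade; see [5] for an overview. For local CSI, distributed precoders were developed in [2], and linear precoders optimal in a mean-square sense were derived in [4]. These results do not limit general codes. The distinction matters, because coding across time can change the DoF drastically. With global CSI, interference alignment gives $K/2$ DoF without any message sharing [6], and some alignment remains possible with local CSI [7].

The closest converses are the following.

- Davoodi and Jafar [8] proved the conjecture of Lapidoth, Shamai and Wigger [9] that the DoF collapse under finite-precision CSI. Their aligned-images method, extended in [10], needs channel coefficients that no transmit antenna knows precisely. With local CSI, every coefficient is known exactly by the transmitter whose signal it multiplies.
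- The bound of [11] for distributed CSI pools the knowledge of all transmitters. Pooling local CSI gives perfect global CSI.
- The bound of [12] concerns two users and antennas that are either fully informed or limited to finite precision.

To our knowledge, the best upper bound available for general codes with local CSI and shared messages is the trivial one, $\min(MN,K)$.

### B. Summary of Contributions

The main result is Proposition 2, which replaces that bound by $2N+2$ when each user knows its own channel. The findings are as follows.

1. Without CSI at the users, additional transmitters contribute no DoF at all (Section III).
2. When each user knows its own channel, the number of DoF is $\Theta(\min(N,K))$, uniformly in the number of transmitters (Section IV).
3. Revealing all channels to all users does not restore linear scaling. For $K>N$, the number of DoF is $O\big(\sqrt{NK\ln(eK/N)}\big)$, and the largest $K$ for which all users get one DoF each is $N+1$ (Section V).

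Two gaps remain. The constant in the second item is not determined. In the third item, the threshold and the condition for linear scaling are exact, but the order of growth in $K$ is not determined.

## II. Detailed System Model

### A. Fading

**Relationship 1.** At time $t=1,\ldots,n$, user $k$ observes

$$Y_k(t)=\sum_{j=1}^M h_{kj}(t)X_j(t)+Z_k(t),\qquad k=1,\ldots,K,$$

where $X_j(t)\in\mathbb C^N$ is the signal of transmitter $j$, $h_{kj}(t)\in\mathbb C^{1\times N}$, and the noises are IID $\mathcal N_{\mathbb C}(0,1)$.

All scalar fading coefficients are independent, and each is identically distributed over time. Their densities and second moments are bounded by a constant $f_0$. Their laws may differ, so Rayleigh and Rice fading with arbitrary nonzero average gains are included.

A symbol without a time index denotes the whole sequence. We call $h_{kj}$ a *link*, and write $G_j=(h_{1j},\ldots,h_{Kj})$ and $G=(G_1,\ldots,G_M)$.

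### B. Codes and Channel Knowledge

User $k$ wants a uniform message $W_k$ of rate $R_k$. The transmitters may also share a finite-valued random variable $W_0$. The components of $W=(W_0,\ldots,W_K)$, the fading and the noise are mutually independent. Local CSI means that

$$X_j=f_j(W,G_j) \tag{1}$$

for arbitrary measurable maps $f_j$, subject to $\sum_{j,t}\mathbb E\|X_j(t)\|^2\le nP$. Each transmitter thus knows its links exactly and noncausally. A cluster of sites that pool their CSI counts as one transmitter.

User $k$ decodes from $Y_k$ and from a prescribed collection $E_k$ of links. With $C(P)$ the sum capacity under vanishing average error probability, the number of DoF is

$$D=\limsup_{P\to\infty}\frac{C(P)}{\log P}.$$

We write $D_{\rm no}$ when $E_k$ is empty, $D_{\rm own}$ when $E_k=(h_{k1},\ldots,h_{kM})$, and $D_{\rm all}$ when $E_k=G$. Clearly $D_{\rm no}\le D_{\rm own}\le D_{\rm all}\le K$.

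## III. Users Without Channel Knowledge

We start with users that know only the fading law.

**Proposition 1.** *For every $M$, $D_{\rm no}=\min(N,K)$.*

**Proof:** See Appendix B.

The converse subtracts, from the output entropy, the entropy that unknown fading creates even when the data are known. That step is familiar from noncoherent capacity bounds [13], [14]. The difference here is that the inputs adapt to the fading. The proof shows that local adaptation removes this entropy from at most $N$ users' worth of dimensions.

Applied to one transmitter with $MN$ antennas, Proposition 1 also shows that shared CSI gives $\min(MN,K)$ DoF even to uninformed users. The losses in this paper are therefore caused by (1).

## IV. Users That Know Their Own Channels

Once a user knows its links, the preceding argument fails: a signal that does not depend on the fading creates no uncertainty given the data. The number of DoF nevertheless stays bounded.

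**Proposition 2.** *For every $M$,*

$$\min(N,K)\le D_{\rm own}\le\min(2N+2,K).$$

*More generally, if each user knows at least its own links and each link is known to at most $\nu$ users, then $D\le 2\nu(N+1)$.*

**Proof:** See Appendix C.

In outline, the proof scans the transmitters one at a time. It tracks the signal levels that their channel-dependent fluctuations have already filled, and records each new signal only above those levels. Given the messages, the entire record has entropy at most about $(N+1)\log P$ per symbol, whatever $M$ is. A user's gain from channel adaptation is at most twice the information that the record carries about its links. Since links are independent, all users draw on this one budget.

**Example 1.** Let $M=K=1000$ and $N=1$. Shared CSI gives $1000$ DoF. If each transmitter and each user knows only its own links, no code exceeds $4$ DoF.

## V. Users With Global Channel Knowledge

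Under Proposition 2, a user cannot compute how the signals were adapted to other users' links. We now remove this handicap.

**Proposition 3.** *Let $M\ge2$. If $K\le N+1$, then $D_{\rm all}=K$. If $K\ge N+2$, then*

$$N+1\le D_{\rm all}\le\min\left\{\frac{2N+2}{2N+3}\,K,\;\; N+2\sqrt{NK\Big(2+\ln\frac KN\Big)}\right\}.$$

**Proof:** See Appendix D.

Dividing the last bound by $K$, and using Proposition 1 for achievability, answers the scaling question.

**Corollary 1.** *Along any sequence of networks, and whatever links the users know, $D/K$ stays bounded away from zero if and only if $N/K$ does.*

## VI. Concluding Discussion

### A. What Message Sharing Provides

Global CSI without shared messages supports $K/2$ DoF among $K$ single-antenna pairs [6]. Shared messages without shared CSI support only $o(K)$, and at most $4$ if users know only their own links. Since an encoder may ignore messages, the upper bounds also hold for interference and X channels with local CSI.

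These statements concern the slope of the capacity in $\log P$. Lower-order terms depend on $M$ and $K$, so the bounds leave room for the large beamforming gains of cell-free networks at finite power.

### B. Future Directions

We do not know whether $D_{\rm own}$ ever exceeds $N$, or whether $D_{\rm all}$ is bounded in $K$ for fixed $N$. The proofs use the independence of the fading over time, so longer coherence intervals need further work. The same is true of overlapping CSI-sharing clusters.

## Appendix

### A. Preliminaries

Logarithms are binary and $P\ge16$. The letter $c$ denotes constants that depend only on $M,N,K,f_0$. We write $x\lesssim y$ if $x\le y+cn\log\log P$, and $x\approx y$ if this holds in both directions. Floors act on each real coordinate. The symbols $\vee$ and $\wedge$ denote pointwise maximum and minimum. Define

$$\bar Y_k(t)=\Big\lfloor\sum_j h_{kj}(t)X_j(t)\Big\rfloor,\qquad \Lambda(t)=1+\|G(t)\|,\qquad g(t)=\lceil\log\Lambda(t)\rceil,$$

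so that $\mathbb E\,g(t)\le c$.

**Patterns.** A *pattern* is a random sequence $\ell(1),\ldots,\ell(n)$ of nonnegative integers. It may be defined on any extension of the current probability space, and minimizations over patterns range over all such extensions. Its size is

$$|\ell|=2\sum_t\mathbb E\,\ell(t).$$

Since the geometric law maximizes entropy for a given mean, $H(\ell)\le n\log\big(e(1+|\ell|/2n)\big)$. Every pattern below has size at most $cn\log P$, so $H(\ell)\lesssim0$. A bounded number of patterns can therefore be inserted into, or removed from, any entropy or mutual information without affecting relations written with $\lesssim$. We do so freely.

The quantization of $X_j$ by $\ell$ is

$$[X_j]_\ell=\big(\ell(t),\lfloor2^{-\ell(t)}X_j(t)\rfloor\big)_{t\le n},$$

and $[X]_\ell$ collects these over $j$. If $\ell'\ge\ell$, then $[X_j]_{\ell'}$ is a function of $[X_j]_\ell$ and $\ell'$.

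The *level* of a vector sequence $\Delta$ is the least pattern $b$ with $\|\Delta(t)\|\le2^{b(t)+1}$. Thus $\|\Delta(t)\|>2^{b(t)}$ whenever $b(t)\ge1$. Let $m$ be the least pattern with $2^{m(t)}>\max_j\|X_j(t)\|$. Jensen's inequality and counting of lattice points give

$$|m|\lesssim n\log P,\qquad H([X]_m)\lesssim0,\qquad H(\bar Y_k\mid[X]_\ell,h_{k1},\ldots,h_{kM})\lesssim|\ell|. \tag{2}$$

For the last bound, the conditioning leaves at most $c\,4^{g(t)+\ell(t)}$ values for $\bar Y_k(t)$. Similarly,

$$H\big([X_j]_p\,\big|\,[X'_j]_p\big)\le cn\quad\text{if $p$ is at least the level of }X_j-X_j'. \tag{3}$$

**Removing the noise.** Let $A$ be a set of users, $R_A=\sum_{k\in A}R_k$, and $V$ a collection of messages of users outside $A$. Then

$$nR_A-o(n)\lesssim H(\bar Y_A\mid V,E_A)-H(\bar Y_A\mid V,W_A,E_A). \tag{4}$$

This follows from Fano's inequality and from

$$I(W_A;Y_A\mid\bar Y_A,V,E_A)\le\mathfrak h(Y_A-\bar Y_A)-\mathfrak h(Z_A)\le n|A|\log3,$$

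where $\mathfrak h$ is differential entropy. All DoF bounds below follow by letting $n\to\infty$ and then $P\to\infty$.

The first lemma is a mutual-information form of the bounded-density estimate behind aligned images [8].

**Lemma 1.** *Fix $j$ and a set $A$ of $r$ users. Let $\Delta$ be a random sequence in $\mathbb C^N$ with level $b$, let $\mu$ be a pattern, and put $\gamma=(b-\mu)^+$. Suppose a random element $F$ determines numbers $v_k(t)$ such that*

$$|h_{kj}(t)\Delta(t)-v_k(t)|\le c\Lambda(t)2^{\mu(t)}\qquad\text{for all }k\in A\text{ and all }t.$$

*(a) If $F$ also determines $\hat\Delta$ with $\|\Delta(t)-\hat\Delta(t)\|\le c2^{\mu(t)}$, then $I(h_{Aj};F)\gtrsim r|\gamma|$.*

*(b) In any case, $I(h_{Aj};F)\gtrsim(r-N)|\gamma|$.*

*Proof.* (a) Adjoin the patterns $b,\mu,g$ to $F$. If $\gamma(t)$ exceeds a suitable constant, then $\|\hat\Delta(t)\|\ge2^{b(t)-1}$. In that case $h_{kj}(t)$ lies in

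$$\big\{h:\ \|h\|\le2^{g(t)},\ |h\hat\Delta(t)-v_k(t)|\le c2^{g(t)+\mu(t)}\big\}.$$

This set is determined by $F$. Its volume, and hence its probability under the unconditional law of $h_{kj}(t)$, is at most $c\,4^{Ng(t)-\gamma(t)}$. For the remaining $t$ take the whole space, for which the same probability bound holds.

Given $F$, the link array $h_{Aj}$ is supported on the product of these sets over $k$ and $t$. A law supported on a set of prior probability $\pi$ has relative entropy at least $-\log\pi$ from the prior. Since the prior is a product law,

$$I(h_{Aj};F)\ge r\sum_t\mathbb E\,[2\gamma(t)-2Ng(t)-c]\gtrsim r|\gamma|.$$

(b) Given $b$ and $\mu$, each term of $[\Delta]_\mu$ takes at most $c\,4^{N\gamma(t)}$ values. Hence $H([\Delta]_\mu)\lesssim N|\gamma|$. Adjoin $[\Delta]_\mu$ to $F$ and apply (a). ∎

**Lemma 2.** *Let $|A|=r\ge N$ and let $\Omega$ be a discrete random variable. Let each $\Delta_j$ be a function of $(\Omega,G_j)$, with level $b_j$, and let each $y_k$ be a function of $\Omega$. Suppose $|\sum_jh_{kj}(t)\Delta_j(t)-y_k(t)|\le2$ for all $k\in A$ and all $t$. Then, for every set $J$ of transmitters,*

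$$I(G_J;\Omega\mid G_{J^c})\gtrsim(r-N)\Big|\max_{j\in J}b_j\Big|,$$

*where an empty maximum is zero.*

*Proof.* Relabel so that $J=\{1,\ldots,s\}$, and put $\beta_j=\max_{i\le j}b_i$. By independence, the left side equals $\sum_{j\le s}I(G_j;\Omega,G_{>j})$. Apply Lemma 1(b) with

$$F=(\Omega,G_{>j}),\qquad v_k=y_k-\sum_{i>j}h_{ki}\Delta_i,\qquad\mu=\beta_{j-1}.$$

The $j$th term is $\gtrsim(r-N)(|\beta_j|-|\beta_{j-1}|)$, and the sum telescopes. ∎

### B. Proof of Proposition 1

**Achievability.** Let $r=\min(N,K)$, and let $\mathbf B(t)$ be the channel matrix from $r$ antennas of transmitter 1 to $r$ users. Fix $\rho>0$. The transmitter sends $\mathbf B^{-1}s$ when $\|\mathbf B^{-1}\|\le\rho$ and is silent otherwise. The entries of $s$ are independent Gaussian code symbols of variance $P/(r\rho^2)$.

User $k$ observes $\theta s_k+Z_k$ with an unknown $\theta\in\{0,1\}$. It achieves at least $\Pr[\theta=1]\log(1+P/(r\rho^2))-1$. Letting $P\to\infty$ and then $\rho\to\infty$ gives $D_{\rm no}\ge r$.

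**Converse.** Assume $K\ge N$, and let $\beta$ be the maximum of the levels of $X_1,\ldots,X_M$. Given $\beta$ and $g$, each $\bar Y_k(t)$ takes at most $c\,4^{g(t)+\beta(t)}$ values, so $H(\bar Y_k)\lesssim|\beta|$.

Apply Lemma 2 to all users and all transmitters, with $\Omega=(W,\bar Y)$, $\Delta_j=X_j$ and $y_k=\bar Y_k$. This gives

$$H(\bar Y\mid W)\ge I(G;W,\bar Y)\gtrsim(K-N)|\beta|.$$

By (4) for single users,

$$n\sum_kR_k-o(n)\lesssim\sum_kH(\bar Y_k)-H(\bar Y\mid W)\lesssim N|\beta|\lesssim Nn\log P.\qquad∎$$

### C. Proof of Proposition 2

The lower bound follows from Proposition 1. We prove $D\le2\nu(N+1)$. Let $E_{kj}$ denote the links of $G_j$ known to user $k$; these include $h_{kj}$.

**Step 1: Entropy at a given resolution.** Put $S_j=\lfloor X_j\rfloor$ and $a_j(p)=H([X_j]_p\mid W)$. For any patterns,

$$0\lesssim a_j(p)-a_j(p')\lesssim N(|p'|-|p|)\quad\text{if }p\le p', \tag{5}$$

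$$a_j(p)+a_j(p')\gtrsim a_j(p\wedge p')+a_j(p\vee p'), \tag{6}$$

$$H\big([X_1]_{p_1},\ldots,[X_M]_{p_M}\mid W\big)\approx\sum_ja_j(p_j). \tag{7}$$

Relation (5) holds because a cell of side $2^{p'}$ consists of $4^{N(p'-p)}$ cells of side $2^p$.

For (6), condition on both patterns. The two quantizations jointly determine $[X_j]_{p\wedge p'}$ and each determines $[X_j]_{p\vee p'}$, so submodularity of entropy applies.

For (7), the $S_j$ are independent given $W$, by (1). With $\mathbf p=(p_1,\ldots,p_M)$, it follows that

$$\sum_jH(S_j\mid W,\mathbf p)-H(S\mid W,\mathbf p)\le H(\mathbf p)\lesssim0.$$

The left side is a relative entropy from a product of marginals. It cannot increase when each $S_j$ is replaced by $[X_j]_{p_j}$.

**Step 2: A record of small entropy.** The following construction resembles the use of tight sets in polymatroid theory [15]. Define

$$\Phi_j(\ell)=|\ell|+\sum_{i\le j}a_i(\ell),\qquad j=0,\ldots,M.$$

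Set $\ell_0=0$. For $j=1,\ldots,M$ in turn, choose $\ell_j$ to minimize $\Phi_j$, to within one bit, among patterns with $\ell_{j-1}\le\ell\le m$. Put $\varphi=\Phi_M(\ell_M)$. Comparison with $m$ gives $|\ell_M|\le\varphi\lesssim n\log P$.

The record is $Q=(Q_1,\ldots,Q_M)$ with $Q_j=[X_j]_{\ell_{j-1}}$. Since $\ell_j$ is a competitor at stage $j-1$,

$$a_j(\ell_j)=\Phi_j(\ell_j)-\Phi_{j-1}(\ell_j)\le\Phi_j(\ell_j)-\Phi_{j-1}(\ell_{j-1})+1.$$

For $j=1$ this holds because $\Phi_0(\ell_0)=0$. Summing over $j$ and using (5),

$$\sum_jH(Q_j\mid W)=\sum_ja_j(\ell_{j-1})\lesssim\varphi+N|\ell_M|\le(N+1)\varphi.$$

Define $\eta_k=\sum_jI(E_{kj};Q_j\mid W)$. The links are independent of each other and of $W$. By the chain rule, $I(E_{kj};Q_j\mid W)$ is therefore at most the sum of $I(h_{ij};Q_j\mid W,h_{1j},\ldots,h_{i-1,j})$ over the links $h_{ij}$ in $E_{kj}$. Each link is counted for at most $\nu$ users, so

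$$\sum_k\eta_k\le\nu\sum_jI(G_j;Q_j\mid W)\lesssim\nu(N+1)\varphi. \tag{8}$$

**Step 3: Reduction to one inequality.** For a collection $V$ of messages, define

$$T(V)=\inf_{\ell_M\le\ell\le m}\big\{H([X]_\ell\mid V)+|\ell|\big\},$$

which does not depend on the user. By (2), $T(V)\lesssim n\log P$. By (7) and the choice of $\ell_M$, $T(V)\gtrsim\varphi$. We claim that

$$T(V)-2\eta_k\lesssim H(\bar Y_k\mid V,E_k)\lesssim T(V). \tag{9}$$

Granting this, let $V_k=(W_1,\ldots,W_k)$. Then (4) gives $nR_k-o(n)\lesssim T(V_{k-1})-T(V_k)+2\eta_k$. Summing and using (8),

$$n\sum_kR_k-o(n)\lesssim n\log P-\varphi+2\nu(N+1)\varphi\lesssim2\nu(N+1)\,n\log P,$$

which proves the proposition. The upper bound in (9) is immediate from (2). It remains to prove the lower bound.

**Step 4: Two transmissions that user $k$ cannot distinguish.** Let $O=(\bar Y_k,V,E_k,\ell_1,\ldots,\ell_M,m)$. Draw $(W',G')$ as a conditionally independent copy of $(W,G)$ given $O$, in the manner of [16]. Define

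$$X_j'=f_j(W',G_j'),\qquad S_j'=\lfloor X_j'\rfloor,\qquad Q_j'=[X_j']_{\ell_{j-1}}.$$

The triples $(W',G',O)$ and $(W,G,O)$ have the same law. In particular, the copy has the same $V$, $E_k$, $\bar Y_k$ and $m$. Hence $\Delta_j=X_j-X_j'$ has level $b_j\le m$, and

$$\Big|\sum_jh_{kj}(t)\Delta_j(t)\Big|\le2. \tag{10}$$

Put $\beta_j=\max_{i\le j}b_i$, $\mu_j=\beta_j\vee\ell_j$ and $\gamma_j=(b_j-\mu_{j-1})^+$, with $\beta_0=\mu_0=0$.

By conditional independence,

$$I_0:=I(W,S;W',S'\mid V,E_k)\le H(O\mid V,E_k)\lesssim H(\bar Y_k\mid V,E_k).$$

By symmetry, $I_0=2H(W,S\mid V,E_k)-H(W,W',S,S'\mid V,E_k)$. We treat the two terms in turn, writing $\rho_j=H(S_j\mid Q_j,W,E_{kj})$.

The pairs $(E_{kj},S_j)$ are independent over $j$ given $W$, and $Q_j$ is a function of $S_j$ and a pattern. Hence

$$
\begin{aligned}
H(W,S\mid V,E_k)&=H(W\mid V)+\sum_jH(S_j\mid W,E_{kj})\\
&\approx H(W\mid V)+\sum_j\big[H(Q_j\mid W)+\rho_j\big]-\eta_k\\
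&\ge H(W,Q\mid V)+\sum_j\rho_j-\eta_k.
\end{aligned}
$$

For the second term, let $F_j=\big(W,W',(E_{ki},S_i,S_i')_{i>j}\big)$. Expand the joint entropy of $(W,W',E_k,S,S')$ given $V$ in decreasing order of $j$, and subtract $\mathfrak h(E_k\mid V)=\sum_j\mathfrak h(E_{kj})$. All the differential entropies involved are finite. The result is

$$
\begin{aligned}
H(W,W',S,S'\mid V,E_k)&=H(W,W'\mid V)+\sum_j\big[H(S_j,S_j'\mid F_j,E_{kj})-I(E_{kj};F_j)\big]\\
&\le H(W,W'\mid V)+\sum_j\big[2\rho_j+H(Q_j,Q_j'\mid F_j)-I(E_{kj};F_j,Q_j,Q_j')\big]\\
&\lesssim H(W,Q,W',Q'\mid V)+2\sum_j\rho_j-\sum_jI(h_{kj};F_j,Q_j,Q_j').
\end{aligned}
$$

The last line uses that $F_j$ and the patterns determine $Q_i$ and $Q_i'$ for $i>j$.

The pair $(Q_j,Q_j')$ determines $\Delta_j$ to within $c2^{\ell_{j-1}}\le c2^{\mu_{j-1}}$. Also, $F_j$ determines $v=-\sum_{i>j}h_{ki}(S_i-S_i')$, and (10) gives $|h_{kj}\Delta_j-v|\le c\Lambda2^{\mu_{j-1}}$. Lemma 1(a) thus yields $I(h_{kj};F_j,Q_j,Q_j')\gtrsim|\gamma_j|$. Combining these estimates,

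$$H(\bar Y_k\mid V,E_k)+2\eta_k\gtrsim I(W,Q;W',Q'\mid V)+\sum_j|\gamma_j|. \tag{11}$$

**Step 5: The part on which the two records agree.** Let $U_i=[X_i]_{b_i\vee\ell_{i-1}}$, and define $U_i'$ likewise from $X_i'$. Given the patterns, $U$ is a function of $Q$ and $U'$ is a function of $Q'$. By (3),

$$I(W,Q;W',Q'\mid V)\gtrsim I(U;U'\mid V)\gtrsim H(U\mid V). \tag{12}$$

Given the patterns, $U$ determines $[X]_{\mu_M}$. Using also (7),

$$
\begin{aligned}
H(U\mid V)&\gtrsim H([X]_{\mu_M}\mid V)+H(U\mid[X]_{\mu_M},W)\\
&\gtrsim H([X]_{\mu_M}\mid V)+\sum_i\big[a_i(b_i\vee\ell_{i-1})-a_i(\mu_M)\big].
\end{aligned}\tag{13}
$$

Define $\lambda_j=(\beta_j\vee\ell_{j-1})\wedge\ell_j$. For $i\le j$, apply (6) with $p=b_i\vee\ell_{j-1}$ and $p'=\ell_j$. Since $p\wedge p'\le\lambda_j$, relation (5) then gives

$$a_i(b_i\vee\ell_{j-1})-a_i(b_i\vee\ell_j)\gtrsim a_i(\lambda_j)-a_i(\ell_j).$$

Sum this over $j\ge i$, use $\mu_M\ge b_i\vee\ell_M$, and then sum over $i$. The sum in (13) is thereby

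$$\gtrsim\sum_j\sum_{i\le j}\big[a_i(\lambda_j)-a_i(\ell_j)\big]\gtrsim\sum_j\big(|\ell_j|-|\lambda_j|\big). \tag{14}$$

The last step holds because $\ell_{j-1}\le\lambda_j\le m$, so that $\Phi_j(\lambda_j)\ge\Phi_j(\ell_j)-1$.

Finally, at every time,

$$\gamma_j=(\beta_j\vee\ell_{j-1})-\mu_{j-1},\qquad\ell_j-\lambda_j=\mu_j-(\beta_j\vee\ell_{j-1}).$$

Thus $\sum_j(\gamma_j+\ell_j-\lambda_j)=\mu_M$. Combining (11)–(14) and noting that $\ell_M\le\mu_M\le m$,

$$H(\bar Y_k\mid V,E_k)+2\eta_k\gtrsim H([X]_{\mu_M}\mid V)+|\mu_M|\ge T(V).$$

This proves (9). ∎

### D. Proof of Proposition 3

**Achievability.** By Proposition 1, it suffices to serve $N+1$ users. We use the standard device of cancellation over the air. For $j\in\{1,2\}$ and $k\le N+1$, let $\mathbf B_{jk}$ be the $N\times N$ matrix from transmitter $j$ to the other $N$ of these users. Fix a unit vector $u$ and send

$$X_j=(-1)^j\sum_k\mathbf B_{jk}^{-1}u\,s_k.$$

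Transmitter $j$ stays silent if some $\|\mathbf B_{jk}^{-1}\|$ exceeds $\rho$, so the independent Gaussian symbols $s_k$ can have variance proportional to $P$.

When both transmitters are active, $s_k$ cancels at each of the other $N$ users. Its gain at user $k$ is $(h_{k2}\mathbf B_{2k}^{-1}-h_{k1}\mathbf B_{1k}^{-1})u$, which is almost surely nonzero. The users know $G$ and discard the remaining slots. Letting $P\to\infty$ and then $\rho\to\infty$ gives $N+1$ DoF.

**Converse.** Write $x\lesssim_*y$ if $x\le y+cn\sqrt{\log P}\,\log\log P$. This error also vanishes on the DoF scale.

**Lemma 3.** *Let $|A|=r\ge N$, let $q=\lfloor r/N\rfloor$, and let $V$ be a collection of messages. There are $a,\tau\ge0$, with $a\lesssim_*rn\log P$ and $\tau\lesssim n\log P$, such that for every set $B$ of users and every $\varepsilon\in[0,1]$,*

$$H(\bar Y_B\mid V,G)\lesssim a+|B|\tau, \tag{15}$$

$$H(\bar Y_A\mid V,G)\gtrsim_*(1-\varepsilon)a+(r-N)\big(1-(1-\varepsilon)^{q+1}\big)\tau. \tag{16}$$

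*Proof.* **Step 1: The resolution to which $A$ knows the input.** Let $O=(\bar Y_A,V,G)$ and $\kappa=(\log P)^{-1/2}$. Choose $\ell\le m$ to minimize

$$\Psi(\ell)=H([X]_\ell\mid O)+\kappa|\ell|$$

to within one bit. Comparison with $m$ gives $H([X]_\ell\mid O)\lesssim_*0$. Put $a=H([X]_\ell\mid V,G)$ and $\tau=|\ell|$. Then (2) gives (15) and the bound on $\tau$. It also gives $a\lesssim_*H(\bar Y_A\mid V,G)\lesssim rn\log P$.

Let $W'$ be a conditionally independent copy of $W$ given $O^+=(O,[X]_\ell,m)$. Let $b_j\le m$ be the level of $\Delta_j=f_j(W,G_j)-f_j(W',G_j)$, and put $\beta=\max_jb_j$. Relation (10) holds for every $k\in A$. By (3) and conditional independence,

$$H([X]_\beta\mid O^+)\lesssim I([X]_\beta;W'\mid O^+)\le I(W,\beta;W'\mid O^+)\le H(\beta)\lesssim0.$$

Hence $H([X]_\beta\mid O)\lesssim H([X]_\ell\mid O)$. Since $\Psi(\beta)\ge\Psi(\ell)-1$, we get $\kappa(\tau-|\beta|)\lesssim0$, that is, $|\beta|\gtrsim_*\tau$.

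**Step 2: Many transmitters differ by a comparable amount.** Let $b^\sharp(t)$ be the $(q+1)$th largest of the $b_j(t)$, or zero if $M\le q$. Let $\sigma(t)$ be the least singular value among all channel matrices from at most $q$ transmitters to $A$. Each such matrix has at least as many rows as columns.

We have $\mathbb E\log^+(1/\sigma(t))\le c$. Indeed, such a matrix with $d$ columns has least singular value at least $|\det\mathbf B|/\Lambda^{d-1}$, where $\mathbf B$ consists of $d$ of its rows. Moreover, $\det\mathbf B$ equals a minor times $\mathbf B_{11}-\zeta$, with $\zeta$ independent of $\mathbf B_{11}$. Bounded density and induction on $d$ give $\mathbb E\log^+(1/|\det\mathbf B|)\le c$.

In (10), isolate the $\min(q,M)$ transmitters of largest level. When $\beta(t)\ge1$, this gives $\sigma(t)2^{\beta(t)}\le c\Lambda(t)2^{b^\sharp(t)}$. Therefore

$$|b^\sharp|\gtrsim|\beta|\gtrsim_*\tau. \tag{17}$$

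**Step 3: Splitting the transmitters.** Fix a set $J$ of transmitters and put $\Gamma=(V,\ell,[X_{J^c}]_\ell,G_{J^c})$. This is a function of $O^+$. By (1), it is also a function of $(W,G_{J^c},\ell)$. By symmetry and independence,

$$I(G_J;W',\Gamma)=I(G_J;W,\Gamma)\le H(\ell)\lesssim0.$$

Consequently,

$$
\begin{aligned}
I(G_J;W,W'\mid G_{J^c})&\le I(G_J;W,\Gamma)+I(W,G_J;W'\mid\Gamma)\\
&\lesssim I(W;W'\mid\Gamma,G_J)\\
&\le H(O^+\mid\Gamma,G_J)\\
&\lesssim_*H(\bar Y_A\mid V,G)-H([X_{J^c}]_\ell\mid V,G).
\end{aligned}
$$

The third line uses conditional independence given $O^+$, and the fourth uses $H([X]_\ell\mid O)\lesssim_*0$. Lemma 2 with $\Omega=(W,W')$ and $y_k=0$ now gives

$$H(\bar Y_A\mid V,G)\gtrsim_*H([X_{J^c}]_\ell\mid V,G)+(r-N)\Big|\max_{j\in J}b_j\Big|.$$

Average this over sets $J$ that contain each transmitter independently with probability $\varepsilon$. The fractional Shearer inequality [17] states that, if a random subset contains each of finitely many variables with probability $p$, its average entropy is at least $p$ times their joint entropy. The first term therefore averages to at least $(1-\varepsilon)a$.

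At each time, $\max_{j\in J}b_j\ge b^\sharp$ with probability at least $1-(1-\varepsilon)^{q+1}$ over $J$. Together with (17), this proves (16). ∎

**The first bound.** Take $|A|=N+1$, $V=W_A$, $\varepsilon=1/2$ and a user $k\notin A$. Since $q\ge1$, (16) gives $H(\bar Y_A\mid W_A,G)\gtrsim_*(a+\tau)/2$. By (4) and (15),

$$nR_A-o(n)\lesssim_*(N+1)n\log P-\frac{a+\tau}{2},\qquad nR_k-o(n)\lesssim a+\tau.$$

Thus $R_A+R_k/2\le(N+1)\log P+o(\log P)$. Averaging over $A$ and $k$ gives $(N+\tfrac32)D_{\rm all}/K\le N+1$.

**The second bound.** Put $x=K/N$, $q=\lceil\sqrt{x(2+\ln x)}\,\rceil$ and $r=qN$. If $q>x$, then $D_{\rm all}\le K<qN$ already implies the bound. Assume therefore that $q\le x$.

Partition the users into groups $A_1,\ldots,A_s$ of size $r$, the last possibly smaller. Let $V_i$ collect the messages of the first $i$ groups. By (4),

$$n\sum_kR_k-o(n)\lesssim rn\log P+\sum_{i<s}\big[H(\bar Y_{A_{i+1}}\mid V_i,G)-H(\bar Y_{A_i}\mid V_i,G)\big].$$

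Apply Lemma 3 with $\varepsilon=(\ln q)/q$, for which $(1-\varepsilon)^{q+1}\le1/q$. Each bracket is

$$\lesssim_*\varepsilon a+\Big(N+\frac{r-N}{q}\Big)\tau\lesssim_*N(2+\ln q)\,n\log P.$$

Since $s-1\le K/r$ and $q\le x$,

$$D_{\rm all}\le qN+\frac{K(2+\ln x)}{q}\le N+2\sqrt{NK(2+\ln x)}.\qquad∎$$
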